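\documentclass[reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}
\usepackage{esint}

\newcommand{\dist}{\operatorname{dist}}

\swapnumbers \numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title[A short proof that $VJN_p = CJN_p$]{The John-Nirenberg space: a short proof that $VJN_p$ and $CJN_p$ coincide}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The spaces $VJN_p$ and $CJN_p$ are to the John-Nirenberg space $JN_p$ what $VMO$ and $CMO$ are to $BMO$. Korte and Takala proved that $VJN_p = CJN_p$, and that Morrey type integrals of every $JN_p$ function vanish uniformly on large cubes and on small cubes. We give short direct proofs of these three results. They rest on a single application of the triangle inequality in an enlarged cube, and they use neither the John-Nirenberg inequality nor the known characterizations of the two subspaces.
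\end{abstract}

\maketitle

\section{Introduction}

The space $JN_p$, $1<p<\infty$, goes back to the 1961 paper of John and Nirenberg on functions of bounded mean oscillation \cite{johnnirenberg}. On a cube it lies between $L^p$ and weak $L^p$, and Dafni, Hyt\"onen, Korte and Yue showed that it is strictly larger than $L^p$ \cite{dafnihytonenkorteyue}. Takala extended the embedding into weak $L^p$, modulo constants, to all of $\mathbb{R}^n$ \cite{takala}. For more recent work on $JN_p$ see \cite{dafnigibaratakala, shaabani}.

Tao, Yang and Yuan \cite{taoyangyuan} studied two subspaces $CJN_p \subseteq VJN_p$ of $JN_p(\mathbb{R}^n)$, modelled on Neri's $CMO$ \cite{neri} and Sarason's $VMO$ \cite{sarason}. They characterized both by vanishing conditions and asked whether the inclusion is strict. Korte and Takala \cite{kortetakala} showed that it is an equality. They proved that for $f \in JN_p$ and a suitable constant $b$ the Morrey type integral
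\begin{equation}\label{eqn:morrey}
|Q|^{\frac{1}{p}-1} \int_Q |f-b|
\end{equation}
tends to zero as the cube $Q$ becomes large or small, uniformly in its position.

To our knowledge theirs is the only proof so far. It argues by contradiction from cubes on which \eqref{eqn:morrey} is nearly extremal. A concavity estimate, a decomposition of the difference of two cubes and a combinatorial argument on the $2^n$ corners give two separated cubes of large oscillation near each of them. Infinitely many disjoint such cubes are then selected recursively, with a further induction at the boundary when the domain is a cube. The proof also relies on the weak $L^p$ embedding and on the characterization of $CJN_p$ in \cite{taoyangyuan}.

We prove the same results without any of these steps, see Theorems \ref{bigcubes} and \ref{smallcubes} and Corollary \ref{equality}. Our method is to cut a cube along hyperplanes and to place each piece in a much larger cube on the same side of the cut. The average of $f-b$ over the larger cube is negligible because of its size, and the oscillation is negligible if the hyperplanes are well chosen. For large cubes we cut along the faces of a fixed cube that carries almost all of the $JN_p$ norm. For small cubes we cut at the jumps of a monotone counting function. The equality $VJN_p = CJN_p$ then follows from the definitions by truncation.

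Two ideas are taken from \cite{kortetakala}: to approach the equality through \eqref{eqn:morrey}, and to control \eqref{eqn:morrey} by oscillations over nearby cubes, of which only finitely many disjoint ones can be large. Section \ref{preliminaries} contains the definitions and a classical estimate for averages, which we prove for completeness. The only facts we import are the Poincar\'e inequality on a cube and the density of $C_c^\infty$ in $L^p$.

\section{Preliminaries}\label{preliminaries}

We fix $1<p<\infty$, and functions are real valued. A \emph{box} is a product of $n$ nonempty open intervals, bounded or not, which we call its sides. A \emph{cube} $Q$ is a box whose sides have a common finite length $l(Q)$. The domain $X$ is a cube or $\mathbb{R}^n$. The following observation is clear for intervals, and it follows for boxes by treating each coordinate separately.

\begin{remark}\label{enlarge}
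Suppose that a cube $Q$ meets a box $S$, that $l(Q) \leq L < \infty$ and that every side of $S$ has length at least $L$. Then there is a cube $Q^*$ with $l(Q^*) = L$ and $Q \cap S \subseteq Q^* \subseteq S$.
\end{remark}

For $f \in L^1(Q)$ we write
\begin{equation*}
f_Q := \fint_Q f := \frac{1}{|Q|}\int_Q f
\quad \text{and} \quad
\omega(f,Q) := |Q|^{1/p} \fint_Q |f-f_Q|.
\end{equation*}
Since $|f_Q - d| \leq \fint_Q |f-d|$, we have
\begin{equation}\label{eqn:anyconstant}
\omega(f,Q) \leq 2 |Q|^{1/p} \fint_Q |f-d| \quad \text{for every } d \in \mathbb{R}.
\end{equation}

\begin{definition}[$JN_p$]
The space $JN_p(X)$ consists of the functions $f$ that are integrable on every cube $Q \subseteq X$ and satisfy
\begin{equation*}
\|f\|_{JN_p(X)}^p := \sup \sum_i \omega(f,Q_i)^p < \infty.
\end{equation*}
Here $(Q_i)$ ranges over the finite, or equivalently countable, families of pairwise disjoint cubes in $X$. We abbreviate $JN_p := JN_p(\mathbb{R}^n)$.
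\end{definition}

\begin{definition}[$VJN_p$ and $CJN_p$]
Let $D_p$ be the set of all $f \in C^\infty(\mathbb{R}^n)$ with $|\nabla f| \in L^p(\mathbb{R}^n)$. Then $VJN_p$ is the closure of $D_p \cap JN_p$ in $JN_p$, and $CJN_p$ is the closure of $C_c^\infty(\mathbb{R}^n)$ in $JN_p$.
\end{definition}

Constants have seminorm zero, so both spaces are invariant under adding constants. By \eqref{eqn:anyconstant} and H\"older's inequality, $\|f\|_{JN_p} \leq 2\|f\|_{L^p(\mathbb{R}^n)}$. As $C_c^\infty(\mathbb{R}^n)$ is dense in $L^p(\mathbb{R}^n)$ and contained in $D_p$, it follows that
\begin{equation}\label{eqn:inclusions}
L^p(\mathbb{R}^n) \subseteq CJN_p \subseteq VJN_p.
\end{equation}

The constant $b$ in \eqref{eqn:morrey} comes from Campanato's telescoping argument \cite{campanato}. A version of it is used for another purpose in \cite[Section 2]{kortetakala}.

\begin{lemma}\label{averages}
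Let $f \in JN_p(X)$ and $K := \|f\|_{JN_p(X)}$. There is a constant $b$ such that
\begin{equation*}
|f_Q - b| \leq c K |Q|^{-1/p}
\end{equation*}
for every cube $Q \subseteq X$, where $c := 2^n/(1-2^{-n/p})$.
\end{lemma}

\begin{proof}
Let $Q \subsetneq Q' \subseteq X$ be cubes. By Remark \ref{enlarge} there are cubes $Q = Q_0 \subset \dots \subset Q_m = Q'$ with $l(Q_j) = 2^j l(Q)$ for $j<m$ and $l(Q_m) \leq 2 l(Q_{m-1})$. Hence
\begin{equation*}
|f_Q - f_{Q'}|
\leq \sum_{j=0}^{m-1} 2^n \fint_{Q_{j+1}} |f - f_{Q_{j+1}}|
\leq 2^n K \sum_{j=0}^{m-1} |Q_j|^{-1/p}
\leq cK|Q|^{-1/p}.
\end{equation*}
If $X$ is a cube, take $Q' = X$ and $b := f_X$. If $X = \mathbb{R}^n$, the estimate shows that the averages of $f$ over the cubes $(-k,k)^n$ form a Cauchy sequence. Call its limit $b$, take $Q' = (-k,k)^n$ and let $k \to \infty$.
\end{proof}

\section{Equality of $VJN_p$ and $CJN_p$}

Given $f \in JN_p(X)$, we keep the notation $K$, $b$ and $c$ of Lemma \ref{averages}. The next estimate handles both large and small cubes.

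\begin{proposition}\label{boxestimate}
Let $f \in JN_p(X)$ and $0<\epsilon<1$. Let $S \subseteq X$ be a box such that $\omega(f,Q') \leq \epsilon$ for every cube $Q' \subseteq S$. If $Q$ is a cube and every side of $S$ has length at least $\epsilon^{-1/n} l(Q)$, then
\begin{equation*}
|Q|^{\frac{1}{p}-1} \int_{Q \cap S} |f-b| \leq (1+cK)\, \epsilon^{1/p}.
\end{equation*}
\end{proposition}

\begin{proof}
We may assume that $Q$ meets $S$. Remark \ref{enlarge} gives a cube $Q^*$ with $Q \cap S \subseteq Q^* \subseteq S$ and $|Q^*| = |Q|/\epsilon$. By the triangle inequality and Lemma \ref{averages},
\begin{align*}
\int_{Q \cap S} |f-b|
&\leq \int_{Q^*} |f - f_{Q^*}| + |Q|\, |f_{Q^*} - b|
\\
&\leq \epsilon |Q^*|^{1-\frac{1}{p}} + cK |Q|\, |Q^*|^{-\frac{1}{p}}
= (1+cK)\, \epsilon^{1/p} |Q|^{1-\frac{1}{p}}. \qedhere
\end{align*}
\end{proof}

For large cubes the boxes $S$ will be half-spaces far from the origin.

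\begin{lemma}\label{tail}
Let $f \in JN_p(\mathbb{R}^n)$ and $\epsilon > 0$. There is a set $B = [-R,R]^n$, $R>0$, such that $\sum_i \omega(f,Q_i)^p \leq \epsilon^p$ for every family of pairwise disjoint cubes $Q_i \subseteq \mathbb{R}^n \setminus B$.
\end{lemma}

\begin{proof}
Choose finitely many pairwise disjoint cubes $P_j$ with $\sum_j \omega(f,P_j)^p \geq K^p - \epsilon^p$, and let $B$ contain them. The cubes $P_j$ and $Q_i$ together are pairwise disjoint, so the two sums add up to at most $K^p$.
\end{proof}

\begin{theorem}[Korte and Takala \cite{kortetakala}]\label{bigcubes}
For every $f \in JN_p(\mathbb{R}^n)$ there is a constant $b$ such that
\begin{equation*}
\lim_{a \to \infty} \sup_{l(Q) \geq a} |Q|^{1/p} \fint_Q |f-b| = 0.
\end{equation*}
\end{theorem}

\begin{proof}
Take $b$ from Lemma \ref{averages}. Let $0<\epsilon<1$ and take $B = [-R,R]^n$ from Lemma \ref{tail}. The complement of $B$ is the union of the $2n$ half-spaces $\{x_k > R\}$ and $\{x_k < -R\}$, $1 \leq k \leq n$. Each of them is a box with sides of infinite length, in which every cube $Q'$ satisfies $\omega(f,Q') \leq \epsilon$. By Proposition \ref{boxestimate}, every cube $Q \subset \mathbb{R}^n$ therefore satisfies
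\begin{equation*}
|Q|^{1/p} \fint_Q |f-b|
\leq |Q|^{\frac{1}{p}-1} \int_B |f-b| + 2n(1+cK)\, \epsilon^{1/p}.
\end{equation*}
Since $p>1$, the first term on the right tends to zero as $l(Q) \to \infty$. Now let $\epsilon \to 0$.
\end{proof}

\begin{remark}
By \cite[Theorem 4.3]{taoyangyuan}, a function $f \in VJN_p$ belongs to $CJN_p$ exactly when $\sup_{l(Q) \geq a} \omega(f,Q) \to 0$ as $a \to \infty$. With this result the equality of the two spaces is immediate from Theorem \ref{bigcubes} and \eqref{eqn:anyconstant}, and it is deduced in this way in \cite{kortetakala}. The proof below shows that the characterization can be dispensed with.
\end{remark}

\begin{corollary}[Korte and Takala \cite{kortetakala}]\label{equality}
We have $VJN_p = CJN_p$ for every $1<p<\infty$ and every $n \geq 1$.
\end{corollary}

\begin{proof}
Let $f \in D_p \cap JN_p$. By \eqref{eqn:inclusions}, and since $CJN_p$ is closed, it suffices to show that $f \in CJN_p$. After subtracting a constant we may assume that $b=0$. For $t>0$ let $g_t := \max\{-t, \min\{f,t\}\}$. We show that $f - g_t \in L^p(\mathbb{R}^n)$ and that $\|g_t\|_{JN_p} \to 0$ as $t \to 0$. Then $f \in CJN_p$ by \eqref{eqn:inclusions}.

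Tile $\mathbb{R}^n$, up to a null set, by cubes of side length $L$. By Lemma \ref{averages} we can take $L$ so large that $|f_Q| \leq t$ for every tile $Q$. Then $|f-g_t| = \dist(f,[-t,t]) \leq |f-f_Q|$ on $Q$. Summing the Poincar\'e inequality
\begin{equation*}
\int_Q |f-f_Q|^p \leq C(n,p) L^p \int_Q |\nabla f|^p
\end{equation*}
over the tiles gives $f-g_t \in L^p(\mathbb{R}^n)$.

Next let $\epsilon>0$ and take $B = [-R,R]^n$ from Lemma \ref{tail}. By Theorem \ref{bigcubes} and \eqref{eqn:anyconstant} there is $a>2R$ such that $\omega(f,Q) \leq \epsilon$ whenever $l(Q) \geq a$. Truncation is $1$-Lipschitz and $|g_t| \leq t$, so \eqref{eqn:anyconstant} also gives
\begin{equation*}
\omega(g_t,Q) \leq 2\omega(f,Q)
\quad \text{and} \quad
\omega(g_t,Q)^p \leq (2t)^p |Q|
\end{equation*}
for every cube $Q$. For pairwise disjoint cubes $Q_i$ we split $\sum_i \omega(g_t,Q_i)^p$ into three parts.
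\begin{itemize}
\item[a)] The cubes that miss $B$ contribute at most $(2\epsilon)^p$.
\item[b)] A cube that meets $B$ and has side length at least $a$ contains a vertex of $B$, because each of its sides contains $R$ or $-R$. So the family has at most $2^n$ such cubes, and they contribute at most $2^n(2\epsilon)^p$.
\item[c)] The remaining cubes lie in $(-2a,2a)^n$ and contribute at most $(2t)^p(4a)^n$.
\end{itemize}
As $a$ does not depend on $t$, we get $\limsup_{t \to 0} \|g_t\|_{JN_p}^p \leq (1+2^n)(2\epsilon)^p$. Now let $\epsilon \to 0$.
\end{proof}

We finish with small cubes, for which the boxes $S$ will be slabs. Since the enlarged cube in Proposition \ref{boxestimate} stays inside $S$, the boundary of $X$ needs no separate treatment. The choice of the slabs is a variant of Gallai's classical observation that compact intervals, of which at most $m$ are pairwise disjoint, can be pierced by $m$ points.

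\begin{theorem}[Korte and Takala \cite{kortetakala}]\label{smallcubes}
Let $X$ be a cube or $\mathbb{R}^n$. Every $f \in JN_p(X)$ satisfies
\begin{equation*}
\lim_{a \to 0} \sup_{\substack{Q \subseteq X \\ l(Q) \leq a}} |Q|^{1/p} \fint_Q |f| = 0.
\end{equation*}
\end{theorem}

\begin{proof}
Let $0<\epsilon<1$, and call a cube $P \subseteq X$ \emph{bad} if $\omega(f,P) > \epsilon$. For $s \in \mathbb{R}$ let $N(s)$ be the largest number of pairwise disjoint bad cubes contained in $\{x_1 < s\}$. The function $N$ is nondecreasing, integer valued and satisfies $0 \leq N \leq (K/\epsilon)^p$. Hence its set $J$ of discontinuities is finite.

Every bad cube $P$ meets a hyperplane $\{x_1 = s\}$ with $s \in J$. Indeed, by dominated convergence a slightly smaller concentric cube $P'$ is still bad. Let $(u,v)$ be the first side of $P'$. We can add $P'$ to any disjoint family of bad cubes in $\{x_1<u\}$, so $N(v) > N(u)$. Thus $J$ meets $[u,v]$, which is contained in the first side of $P$.

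These hyperplanes therefore cut $X$ into finitely many boxes, none of which contains a bad cube. Choose $0<\delta<\infty$ such that all sides of these boxes have length at least $\delta$. A cube $Q \subseteq X$ with $l(Q) \leq \epsilon^{1/n}\delta$ is covered, up to a null set, by at most two of the boxes. Proposition \ref{boxestimate} applies to both, and gives
\begin{equation*}
|Q|^{1/p} \fint_Q |f| \leq |b|\, |Q|^{1/p} + 2(1+cK)\, \epsilon^{1/p}.
\end{equation*}
The theorem follows by letting first $l(Q) \to 0$ and then $\epsilon \to 0$.
\end{proof}

\end{document}
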